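\documentclass[aps,nofootinbib,twocolumn,pra,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Anomalous scaling of the four-body force in four-boson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the law by which systems of four bosons near the unitary limit
lose their dependence on a four-body parameter. We use the zero-range
equations without truncation and solve them at short distances in terms of a
scale-invariant problem in which three-body collisions are perfectly
absorbing. A four-body force of range $R_0$ changes observables by
$R_0^{2z_1}$ times a log-periodic function. The exponent $z_1$ is complex and
is independent of the three-body parameter and of three-body losses. Barring
accidental degeneracies, the same exponent makes the rates for producing
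successive deep Efimov trimers a geometric sequence. This explains the
constant 43.7 found numerically by Deltuva, and his value gives
$2\re z_1\simeq1.21$. The four-body force thus enters at a fractional order,
beyond the next-to-leading order to which it is currently assigned. The
first-order range correction converges without it, although very slowly.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

When the scattering length $a$ of a pair of bosons greatly exceeds the range
of their interaction, very few parameters survive at low energies. Three
bosons need only $a$ and one three-body parameter \cite{bhvk99,bh06}. In the
unitary limit, $1/a=0$, they form Efimov's tower of trimers \cite{efim70},
whose binding momenta differ by factors of
\begin{equation}
\lambda=e^{\pi/s_0}\simeq22.694,\qquad s_0\simeq1.00624.
\end{equation}
In the language of the renormalisation group (RG), the three-body force
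follows a limit cycle.

Numerical studies of four bosons find that no further parameter is needed at
leading order \cite{phm04,lin23} and that each trimer is accompanied by two
tetramers \cite{hp07,vsdg09,delt10,delt13}. Both have been observed in caesium
\cite{f09}. Other work has stressed the sensitivity of tetramers to a separate
four-body scale \cite{had11,fg23}. Bazak \textit{et al.}~\cite{baz19} inferred
from the cutoff dependence of range corrections that a four-body force is
required at next-to-leading order (NLO), that is, at first order in the range.
This is the power counting now in use \cite{wu26}.

The order of a force is properly fixed by an eigenvalue of the linearised RG
flow. For three-body forces these eigenvalues follow from the short-distance
behaviour of the wave functions, and they need not be integers
\cite{bb05,gr05}. Jaramillo \'Avila and Birse \cite{jb13,jb15} followed the
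four-body flow using a truncated functional RG. They saw the memory of the
initial four-body couplings fade within one Efimov cycle, but did not obtain a
rate. The obstacle to an exact treatment is that the four-body equations never
become scale invariant, and infinitely many atom-trimer channels are open at
every energy. We know of no previous determination of the four-body
eigenvalue.

Here we show that the exponents on the limit cycle are exactly those of a
scale-invariant problem with an absorbing three-body boundary condition. The
leading one, $z_1$, controls both the effect of a four-body force and the
branching ratios into deep trimers. Deltuva's published branching ratio
\cite{delt10} then places the four-body force at order $1.21$. The relations
that we derive are analytic and hold under non-degeneracy conditions stated
below. All numerical input comes from Refs.~\cite{delt10,delt13}.

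We set up the zero-range problem in Sec.~\ref{sec:problem}. In
Sec.~\ref{sec:three} we use the known three-body solutions to control the
atom-trimer region. The four-body solutions and their consequences are
obtained in Sec.~\ref{sec:four}, and Sec.~\ref{sec:concl} contains our
conclusions.

\section{\label{sec:problem}Zero-range problem and running boundary condition}

We consider four identical bosons in a $0^+$ state, with $\hbar=2m=1$ and,
until further notice, $1/a=0$. The hyperradius is given by
$R^2=\sum_i|{\bf r}_i-{\bf r}_{\rm cm}|^2$, and the other eight coordinates
$\Omega$ lie on a sphere. With $t=\ln R$ and $\Psi=R^{-7/2}u(t,\Omega)$, the
Schr\"odinger equation is
\begin{equation}\label{eq:L}
Lu\equiv\bigl(-\partial_t^2+A-Ee^{2t}\bigr)u=0,\qquad
A=-\nabla_\Omega^2+\tfrac{49}{4}.
\end{equation}
When two atoms meet, $\Psi$ behaves as $\xi/r_{ij}$ with no constant term.
This condition contains no scale and we include it in the definition of $A$.

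Let $\rho=R\sin\theta$ be the hyperradius of atoms 1, 2 and 3. Then
$y=R\cos\theta$ is $\sqrt3/2$ times the distance from their centre of mass to
atom 4. Writing $\gamma=is_0$, Efimov's condition for $\rho\to0$ is
\cite{bh06}
\begin{equation}\label{eq:efimov}
\Psi\propto\rho^{-2}\,\Phi_0
\bigl[(\rho/\rho_*)^{\gamma}+(\rho/\rho_*)^{-\gamma}\bigr].
\end{equation}
Here $\rho_*$ is the three-body parameter and $\Phi_0$ is the real
hyperangular function of the Efimov channel. For any function $f$ on the
sphere we define two amplitudes $B_\pm f$ through its behaviour as
$\theta\to0$,
\begin{equation}
f\to\theta^{-2}\Phi_0\bigl[(\theta/\rho_*)^{\gamma}B_+f
+(\theta/\rho_*)^{-\gamma}B_-f\bigr].
\end{equation}
They multiply waves that leave and enter the three-body coincidence,
respectively. Equation (\ref{eq:efimov}) becomes the running boundary
condition
\begin{equation}\label{eq:bc}
B_+u=e^{2\gamma t}B_-u .
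\end{equation}
At $E=0$ this is the only place where $t$ appears.

We use the bilinear product $(f,g)=\int fg\,d\Omega$, and normalise $\Phi_0$
by $16\pi\int\Phi_0^2=1$ to absorb the sum over four triples and the
directions of atom 4. In Green's theorem the pair conditions produce no
surface terms. The three-body coincidences give the Wronskian of the two
powers of $\theta$, so that
\begin{equation}\label{eq:green}
(f,Ag)-(Af,g)=2\gamma\,(B_-f\,B_+g-B_+f\,B_-g).
\end{equation}

We rely on two standard properties of $A$. With the condition (\ref{eq:bc}) at
fixed $t$, it is self-adjoint and has a discrete spectrum, which gives the
adiabatic hyperspherical potentials. It is also bounded below on functions
that vanish in a fixed neighbourhood of the three-body coincidences. This is
because the remaining singular configurations contain one pair or two
independent pairs, whose Hamiltonians are non-negative.

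Now consider the solutions of
\begin{equation}\label{eq:ang}
A\phi=z^2\phi
\end{equation}
with no condition on $B_\pm\phi$. Setting $f=\phi^*$ and $g=\phi$ in
Eq.~(\ref{eq:green}) gives
\begin{equation}\label{eq:flux}
\im(z^2)\,\|\phi\|^2=s_0\bigl(|B_+\phi|^2-|B_-\phi|^2\bigr).
\end{equation}
Some solutions have $B_+\phi=B_-\phi=0$, for example those that vanish
whenever two atoms meet. They have real $z^2$ and obey Eq.~(\ref{eq:bc}) for
all $t$. They therefore decouple exactly and never produce trimers, and we
work in the space orthogonal to them.\footnote{Where a perturbation can mix in
such states, we assume that they have $z^2>0$. A negative value would mean a
true four-body Efimov effect, of which there is no sign in the potentials of
Ref.~\cite{vsdg09}.}

In that space Eq.~(\ref{eq:ang}) has just one solution for each $z$. It can be
constructed from the resolvent of the self-adjoint problem. It is unique
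because Eq.~(\ref{eq:green}) forces any two solutions to have proportional
amplitudes $B_\pm$. We call it $\phi_z$ and normalise it so that
\begin{equation}\label{eq:S}
B_+\phi_z=1,\qquad B_-\phi_z=S(z).
\end{equation}
The function $S$ is meromorphic and even, and complex conjugation gives
$S(z^*)^*S(z)=1$.

The poles of $S$ correspond to the eigenvalues of $A$ with the perfectly
absorbing condition $B_+\phi=0$. By Eq.~(\ref{eq:flux}) these have
$\im z^2<0$, and so the poles lie at $\pm z_j$, where
\begin{equation}\label{eq:zj}
z_j=\alpha_j-i\nu_j,\qquad \alpha_j>0,\quad\nu_j>0.
\end{equation}
The zeros of $S$ lie at $\pm z_j^*$. The $z_j$ are pure numbers, since the
absorbing condition does not involve $\rho_*$.

Finally, let ${\cal G}(z)$ be the inverse of $A-z^2$ with the absorbing
condition. The solution of $(A-z^2)U=h$ is
\begin{subequations}\label{eq:inhom}
\begin{align}
U&=\phi_z\,B_+U+{\cal G}(z)h,\label{eq:inhom:a}\\
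B_-U&=S(z)\,B_+U-\frac{(\phi_z,h)}{2\gamma},\label{eq:inhom:b}
\end{align}
\end{subequations}
where the second line is Eq.~(\ref{eq:green}) with $f=\phi_z$ and $g=U$.

\section{\label{sec:three}Three-body sector}

We shall need $S(z)$ for large $\omega=\im z$ and bounded $\re z$. In this
regime it is fixed by three-body physics alone.

Atom 4 can touch one of the other three only if $y\le\rho/\sqrt2$. In a cone
of small fixed angle around each three-body coincidence, the problem therefore
separates exactly into three-body channels. All but the Efimov channel are
repulsive \cite{wc06}. In that channel we write
$\Psi=\Phi_0F(\rho,y)/(\rho^2y)$, where
\begin{equation}
\Bigl(\partial_\rho^2+\frac1\rho\,\partial_\rho+\frac{s_0^2}{\rho^2}
+\partial_y^2+E\Bigr)F=0.
\end{equation}
We choose the unit of length so that
$\rho_*^\gamma=2^\gamma\Gamma(\gamma)/|\Gamma(\gamma)|$. The trimers then have
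energies $-\kappa_n^2$ with $\kappa_n=\lambda^{-n}$, and the deep ones
correspond to $n\to-\infty$. An outgoing atom-trimer wave of unit flux is
\begin{equation}\label{eq:wave}
F_n=\sqrt{\frac{2\sinh\pi s_0}{\pi s_0k_n}}\;
\kappa_nK_\gamma(\kappa_n\rho)\,e^{ik_ny},
\end{equation}
with $k_n^2=E+\kappa_n^2$. At $E=0$ the corresponding functions $u$ are
translates, $w(t+\ln\kappa_n)$, of the single function
\begin{equation}
w(t)=\frac{\Phi_0\,R^{1/2}F_0}{\sin^2\theta\cos\theta}.
\end{equation}

The Mellin transform $W_z=\int dt\,e^{-zt}w(t)$, continued analytically from
$\re z<1/2$, satisfies Eq.~(\ref{eq:ang}) inside the cone. From the behaviour
of $K_\gamma$ at small argument we get
\begin{equation}\label{eq:BW}
B_\pm W_z=\frac{e^{i\pi(1/2-z\pm\gamma)/2}}{\sqrt2\,s_0}\,
\Gamma\bigl(\tfrac12-z\pm\gamma\bigr).
\end{equation}
These satisfy $B_+W_z=B_-W_{z-2\gamma}$. By Stirling's formula their moduli
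behave as $\omega^{-\re z}$ for $\omega\to+\infty$.

At large $R$, $w$ contains the factor $\exp(iRe^{i\theta})$, so the contour
can be rotated through any angle between $-\theta$ and $\pi-\theta$. Taking
$\arg R=-\theta/2$ shows that $W_z$ is exponentially small at fixed $\theta>0$
when $\omega\to+\infty$. Taking $\arg R=\pi/2$ shows that it is exponentially
small throughout the cone when $\omega\to-\infty$. Outgoing trimers thus
contribute only at large \emph{positive} $\omega$. From now on we cut off $w$
and $W_z$ smoothly near the edge of the cone and sum them over the four
triples.

To compare $W_z$ with $\phi_z$ we need a bound on ${\cal G}(z)$. We split the
problem into three pieces: the region outside the cones, the repulsive
channels inside them, and the Efimov channel. On the first two, $A$ is bounded
below while $-z^2\simeq\omega^2$. On the third, rescaling $\theta$ by
$1/|\omega|$ leads to the modified Bessel equation. Its decaying solution
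$K_\gamma$ contains both powers $\theta^{\pm\gamma}$ and so cannot satisfy the
absorbing condition. Each piece thus has an inverse of order $\omega^{-2}$.
Joining these with a smooth partition of unity leaves relative errors of order
$1/\omega$, which can be removed by iteration. Hence
$\|{\cal G}(z)\|=O(\omega^{-2})$.

The function $(A-z^2)W_z$ is non-zero only near the edges of the cones, where
it is exponentially small. Equations (\ref{eq:inhom}) then give, for
$\omega\to+\infty$ and some $c>0$,
\begin{subequations}\label{eq:asym}
\begin{align}
\phi_z&=\frac{W_z}{B_+W_z}+O(e^{-c\omega}),\label{eq:asym:a}\\
S(z)&=e^{\pi s_0}\,
\frac{\Gamma(\frac12-z-\gamma)}{\Gamma(\frac12-z+\gamma)}
+O(e^{-c\omega}).\label{eq:asym:b}
\end{align}
\end{subequations}
The limit $\omega\to-\infty$ follows from $\phi_{-z}=\phi_z$. In both limits
$\|\phi_z\|=O(1/|\omega|)$ and $|S|=1+O(1/\omega)$.

It follows that any vertical strip contains only finitely many of the $z_j$.
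There is also at least one such exponent. Otherwise $-i\ln S$ would be an
entire function of $z^2$ and, by Eq.~(\ref{eq:flux}), its imaginary part would
have the sign of $\im z^2$. Such a function is linear, whereas
Eq.~(\ref{eq:asym:b}) gives $S(i\omega)\simeq\omega^{-2\gamma}$. We can
therefore order the exponents so that $0<\alpha_1\le\alpha_2\le\cdots$.

\section{\label{sec:four}Four-body sector}

We assume that two accidents do not occur in this spectrum:
\begin{itemize}
\item[(i)] $z_1^2$ is a simple eigenvalue and $\alpha_2>\alpha_1$;
\item[(ii)] $\nu_1/s_0$ is not an integer.
\end{itemize}
We know of no symmetry that would violate either condition, but we have not
proved them. The second is needed only for the branching ratios.

We first construct the leading solution at zero energy. The boundary condition
(\ref{eq:bc}) turns a wave entering the three-body coincidence with $t$
dependence $e^{zt}$ into one leaving it with $e^{(z+2\gamma)t}$. A series of
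such terms can start only from a function with $B_+=0$, that is, from an
absorbing eigenfunction.\footnote{One-sided series of this kind are known from
Gasymov's work on complex periodic potentials \cite{gas80}. The reduction of a
zero-range problem to a difference equation in the index was used for three
bosons at finite $a$ by Macek \textit{et al.}~\cite{mog05}.} Let $\varphi_1$
be the eigenfunction for $z_1$, with $B_-\varphi_1=1$, and define
\begin{subequations}\label{eq:series}
\begin{align}
u_1&=e^{z_1t}\Bigl[\varphi_1+\sum_{l=1}^\infty
c_{l-1}\,e^{2l\gamma t}\,\phi_{z_1+2l\gamma}\Bigr],\\
c_l&=\prod_{k=1}^{l}S(z_1+2k\gamma),\qquad c_0=1.
\end{align}
\end{subequations}
Each term solves Eq.~(\ref{eq:L}) with $E=0$. The $l$th has amplitudes
$B_+=c_{l-1}$ and $B_-=c_l$, so the sum satisfies Eq.~(\ref{eq:bc}). Condition
(i) ensures that no factor is singular. By Eqs.~(\ref{eq:asym}) the terms have
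norms of order $l^{-1-\alpha_1}$, and so the series converges. Since
$\lambda^{2\gamma}=1$, this exact solution obeys
\begin{equation}\label{eq:floquet}
u_1(t+\ln\lambda)=\lambda^{z_1}\,u_1(t).
\end{equation}

To find the trimers that it contains, let $\tilde w$ be $w$ with the region
$R\lesssim1$ smoothly removed. Its transform $\tilde W_z$ differs from $W_z$
by terms that fall faster than any power of $|\omega|$. Poisson's summation
formula gives
\begin{equation}\label{eq:poisson}
\sum_n\kappa_n^{-z_1}\tilde w(t+\ln\kappa_n)
=\frac{s_0}{\pi}\sum_{l=-\infty}^{\infty}
e^{(z_1+2l\gamma)t}\,\tilde W_{z_1+2l\gamma}.
\end{equation}
We match this to Eq.~(\ref{eq:series}) at large $l$ by defining
\begin{equation}\label{eq:g}
g=\frac{\pi}{s_0}\lim_{l\to\infty}\frac{c_l}{B_-W_{z_1+2l\gamma}}.
\end{equation}
By Eqs.~(\ref{eq:BW}) and (\ref{eq:asym:b}), the ratio of successive members
of this sequence tends to one exponentially fast. The limit therefore exists,
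and it vanishes only if one of the factors in $c_l$ does. Given (i), that
would require $z_1+2k\gamma=z_1^*$, which is excluded by (ii). Hence $g\ne0$.

Now subtract $g$ times Eq.~(\ref{eq:poisson}) from $u_1$. By
Eq.~(\ref{eq:asym:a}), the Fourier coefficients of the remainder fall faster
than any power of $|l|$. The remainder is thus $e^{z_1t}$ times a smooth
periodic function of $t$. It cannot contain an atom-trimer wave, whose
frequency in $t$ grows like $\kappa_nR$. We conclude that $u_1$ has no
incoming trimers, and that it emits trimer $n$ with amplitude
$g\kappa_n^{-z_1}$.

Next we show that $u_1$ governs physical states at short distances. Let $u$ be
a scattering or resonant state of energy $E$, which stays bounded as $R\to0$
and has no incoming deep trimers. Take a smooth function $\zeta(t)$ that is
one at small $R$ and zero at large $R$, and set
$U(z)=\int dt\,e^{-zt}\zeta u$. This is analytic for $\re z<0$ and satisfies
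\begin{subequations}\label{eq:mellin}
\begin{align}
(A-z^2)U(z)&=h(z)\equiv E\,U(z-2)+J(z),\\
B_+U(z)&=B_-U(z-2\gamma),
\end{align}
\end{subequations}
where the entire function $J$ is the transform of $j=-\zeta''u-2\zeta'u'$. As
we saw in Sec.~\ref{sec:three}, only deep trimers can vary arbitrarily rapidly
with $t$, and outgoing ones have positive $\omega$. The outgoing-wave
condition is therefore that these transforms fall faster than any power as
$\omega\to-\infty$.

This allows us to iterate Eq.~(\ref{eq:inhom:b}) towards negative $\omega$,
with the result
\begin{equation}\label{eq:solution}
B_-U(z)=-\sum_{l=0}^\infty
\frac{\bigl(\phi_{z-2l\gamma},h(z-2l\gamma)\bigr)}{2\gamma}
\prod_{k=0}^{l-1}S(z-2k\gamma).
\end{equation}
The products grow at most as a power of $l$, so the sum converges. Since $h$
is analytic two units further to the right than $U$, Eqs.~(\ref{eq:inhom:a})
and (\ref{eq:solution}) continue $U$ strip by strip, with at most power-law
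growth in $\omega$. The first singularities to be met are simple poles at
$z_1+2l\gamma$ with $l\ge0$. Their residues obey Eqs.~(\ref{eq:mellin}) with
$h=0$ and so are proportional to the terms of Eq.~(\ref{eq:series}). Moving
the contour of the inverse transform past them, we obtain
\begin{equation}\label{eq:ope}
u=C\,u_1+O(R^{\alpha'}),\qquad
\alpha_1<\alpha'<\min(\alpha_2,\alpha_1+2).
\end{equation}
The error estimate holds after averaging over $t$ with a smooth weight. All
dependence on the state and its energy is contained in the single number $C$.

The amplitude $f_n$ for emitting a deep trimer can be read off from this. Let
$v_n$ be the incoming version of the wave (\ref{eq:wave}), smoothly restricted
to the cones and to $\kappa_nR\gtrsim1$. Green's theorem gives
\begin{equation}
f_n=\frac1{2i}\int dt\,(u,Lv_n).
\end{equation}
Only derivatives of the cutoffs contribute to $Lv_n$, so this function is
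smooth in $t$ and falls exponentially with $\kappa_nR$. Up to corrections of
order $E/\kappa_n^2$, it depends on $n$ only through $t+\ln\kappa_n$.
Inserting Eq.~(\ref{eq:ope}), we find
\begin{equation}\label{eq:fn}
f_n=C\,g\,\kappa_n^{-z_1}+O(\kappa_n^{-\alpha'}).
\end{equation}
For any process with $C\neq0$, the rates for producing successive deep trimers
therefore satisfy
\begin{equation}\label{eq:branch}
\lim_{n\to-\infty}\frac{|f_n|^2}{|f_{n-1}|^2}=\lambda^{2\alpha_1}.
\end{equation}
This applies equally to atom-trimer relaxation, four-atom recombination and
tetramer decay, and at any energy.

We now add a smooth four-body force of range $R_0=e^{t_0}$ and of the form
$R_0^{-2}v(R/R_0,\Omega)$. It need not be weak. It adds a term $V(t-t_0)$ to
$L$. Up to normalisation, the exact change in a transition amplitude is
\begin{equation}\label{eq:twopot}
\delta{\cal A}=\int dt\,\bigl(u_f,V(1+G_EV)^{-1}u_i\bigr),
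\end{equation}
where $G_E$ is the outgoing inverse of $L$. The state $u_i$ and the
time-reversed final state $u_f$ both obey Eq.~(\ref{eq:ope}).

At zero energy, $G_0$ is given by Eqs.~(\ref{eq:inhom:a}) and
(\ref{eq:solution}), with $h$ the transform of the source and with the contour
along $\re z=0$. It commutes with shifts of $t$ by $\ln\lambda$. The nearest
poles have $\re z=\pm\alpha_1$, so the smoothed response to a source at $t_0$
falls as $e^{-\alpha_1|t-t_0|}$. At non-zero energy, the response $u=G_Eq$ to
a source $q$ near $t_0$ satisfies
\begin{equation}
\zeta u=G_0\bigl(q+Ee^{2t}\zeta u+j\bigr).
\end{equation}
By reciprocity and Eq.~(\ref{eq:ope}), the smoothed $j$ is of order
$R_0^{\alpha_1}$, and so its effect back at $t_0$ is of order
$R_0^{2\alpha_1}$. The effect of the energy term is of order
$E\int dt\,\zeta\,e^{2t-2\alpha_1|t-t_0|}$. Both vanish as $R_0\to0$, and we
may replace $G_E$ by $G_0$ in Eq.~(\ref{eq:twopot}).

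This step requires $1+G_0V$ to be invertible, which means that the force must
not create a state at exactly zero energy. Such a state would have to decouple
from infinitely many open channels. With that exception, we obtain
\begin{subequations}\label{eq:main}
\begin{align}
\delta{\cal A}&=C_fC_i\,R_0^{2z_1}\,\tau(\ln R_0)+o(R_0^{2\alpha_1}),\\
\tau(t_0)&=e^{-2z_1t_0}\int dt\,\bigl(u_1,V(1+G_0V)^{-1}u_1\bigr).
\end{align}
\end{subequations}
By Eq.~(\ref{eq:floquet}), $\tau$ has period $\ln\lambda$. It contains all the
details of the force and is the same for every observable. The shift of a
tetramer pole has the same form, with $C_f=C_i$ taken from the normalised
resonant state.

The power in Eq.~(\ref{eq:main}) is attained. For a weak hyperradial force,
$\tau$ is a weighted integral of $(u_1,u_1)$ over $t$. The lowest Fourier
coefficient of this function is $(\varphi_1,\varphi_1)$, which is non-zero for
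a simple eigenvalue of a complex symmetric problem.

In RG terms, the leading four-body perturbation of the limit cycle is
multiplied by
\begin{equation}\label{eq:mu}
\mu=\lambda^{-2z_1}=\lambda^{-2\alpha_1}\,e^{2\pi i\nu_1/s_0}
\end{equation}
in each cycle of the flow towards low momenta. This is the untruncated law for
the transients noticed in Ref.~\cite{jb13}. Comparing it with
Eq.~(\ref{eq:branch}), we see that \emph{the damping of a four-body coupling
over one Efimov cycle equals the branching ratio between successive deep
trimers}.

Two extensions leave $z_1$ unchanged. A finite scattering length adds a term
proportional to $R/a$ to the pair condition. This contributes to $h(z)$ a
source on the pair surfaces built from $U(z-1)$, which only adds the
restriction $\alpha'<\alpha_1+1$. The ratios $a_4/a_3$ of threshold scattering
lengths studied in Ref.~\cite{jb13} therefore depend on a four-body force
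through $(R_0/|a_3|)^{2z_1}$.

Three-body losses, with inelasticity $\eta_*$ \cite{bh06}, multiply the
right-hand side of Eq.~(\ref{eq:bc}) by $e^{-2\eta_*}$. This multiplies the
$l$th term of Eq.~(\ref{eq:series}) by $e^{-2l\eta_*}$ but does not move the
poles, so Eq.~(\ref{eq:main}) also holds for atoms with deeply bound dimers.
As $\eta_*\to\infty$ the limit cycle shrinks to a complex fixed point
\cite{ms10}, and only the first term of the series survives. The usual
correspondence \cite{ns07} then identifies $z_1+5/2$ as the dimension of a
four-atom operator at that point.

We can now obtain the value of $\alpha_1$. Deltuva has solved the four-body
scattering equations in the unitary limit for two different separable
potentials. For relaxation from a high trimer level $N$ to lower levels $n$
that are still universal, he finds the energy-independent ratio of cross
sections
\begin{equation}\label{eq:deltuva}
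\frac{\sigma(N\to n)}{\sigma(N\to n-1)}\simeq43.7,
\end{equation}
with negligible contributions beyond the $S$ wave (Eq.~(3) of
Ref.~\cite{delt10}). This was reported as a numerical observation. Equation
(\ref{eq:branch}) explains why the ratio is independent of the energy and of
both levels, and it gives
\begin{equation}\label{eq:value}
2\re z_1=\frac{\ln43.7}{\ln22.694}\simeq1.21.
\end{equation}
Even a 10\% error in the ratio would change this by only about $0.03$. A force
of first order in the range would correspond to a ratio of 22.7, and one of
second order to 515.

\begin{table}[b]
\caption{\label{tab}Values of $X_n$ for the deeper tetramer, taken from
Table~2 of Ref.~\cite{delt13}. Potentials I and II have the form-factor
parameters $c_2=0$ and $c_2=-9.17$ of that paper.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$n$ & Potential I & Potential II\\
\hline
1 & $4.5169+0.03363\,i$ & $4.9923+0.01360\,i$\\
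2 & $4.6035+0.01366\,i$ & $4.6108+0.02084\,i$\\
3 & $4.6098+0.01471\,i$ & $4.6098+0.01493\,i$
\end{tabular}
\end{ruledtabular}
\end{table}

Published tetramer energies provide a separate check. Let
$X_n=(B_n+i\Gamma_n/2)/\kappa_n^2$, where $B_n$ and $\Gamma_n$ are the binding
energy and width of the deeper tetramer attached to trimer $n$. Let $\Delta_n$
be the difference between its values for two potentials. The effective range
contributes a term proportional to $\lambda^{-n}$, and Eq.~(\ref{eq:main})
predicts another proportional to $\mu^n$. The first cancels in
$D_n=\Delta_{n+1}-\Delta_n/\lambda$, leaving $D_{n+1}/D_n\simeq\mu$. The
entries in Table~\ref{tab} give
\begin{subequations}
\begin{align}
D_1&\simeq(-136.5+80.6\,i)\times10^{-4},\\
D_2&\simeq(-3.2-1.0\,i)\times10^{-4}.
\end{align}
\end{subequations}
Hence $|D_1/D_2|\simeq47$, with the rounding of the published numbers allowing
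values from 36 to 67. This agrees with 43.7 and not with either integer order.
The phase of $D_2/D_1$ is about $50^\circ$, which suggests that $\nu_1/s_0$
exceeds an integer by roughly $0.13$. Higher-order terms need not be
negligible at $n=1$, so this is a consistency check and not a second precise
determination.

Equations (\ref{eq:fn}) and (\ref{eq:main}) also relate the two tetramers
attached to one trimer. Their shifts under a four-body force are proportional
to $C^2$, and their partial widths to $|C|^2$. All of their decay channels are
deep, with $|E|/\kappa_n^2<0.01$. The moduli of their shifts should therefore
be close to the ratio of their widths, which is
$0.01483/0.000238\simeq62$ \cite{delt13}, whatever the shape of the force.

Lastly we turn to the renormalisation of range corrections in the unitary
limit. At first order in the effective range $r_e$, the change in an amplitude
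is proportional to \cite{wc12}
\begin{equation}\label{eq:range}
r_e\int d^6x\;\xi_f\,(E+\nabla_x^2)\,\xi_i ,
\end{equation}
where $\xi(x)$ is the coefficient of $1/r_{12}$ in $\Psi$. Near a three-body
coincidence $\xi\propto\rho^{-1\pm\gamma}$, which leads to divergent integrals
of $\rho^{-2}$ and $\rho^{-2\pm2\gamma}$. These are cancelled by the usual
adjustment of the three-body force \cite{pjp09}. No logarithm arises, so the
subtraction preserves discrete scale invariance.

We divide the subtracted integral into smooth shells around $R=\lambda^{-n}$.
On inserting the series (\ref{eq:series}) for both states, we get terms that
oscillate as $e^{2(l+l')\gamma t}$ with $l,l'\ge0$. Their coefficients grow at
most as powers, so the smooth weight makes each shell finite. Since $\xi$
scales as $R^{z_1-5/2}$, the leading contribution of the $n$th shell is a
constant times
\begin{equation}\label{eq:shell}
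r_e\,C_fC_i\,\lambda^{-n(2z_1-1)}=r_e\,C_fC_i\,(\lambda\mu)^n .
\end{equation}
The sum over small shells is thus a geometric series, with
\begin{equation}\label{eq:nlo}
|\lambda\mu|\simeq22.694/43.7\simeq0.52 .
\end{equation}
It converges, and so the NLO correction has no four-body divergence. Cutting
off the integral at $R\sim1/\Lambda$ leaves an oscillating error that falls as
$\Lambda^{-0.21}$.

Power counting extends this to regulators that also modify the two- and
three-body forces. The region $R\lesssim1/\Lambda$ then acts at NLO as a
four-body force of strength $r_e\Lambda$, whose effect is again of order
$\Lambda^{-0.21}$ by Eq.~(\ref{eq:main}). At second order the same counting
gives $r_e^2\Lambda^{0.79}$, and it is there that a four-body counterterm
becomes unavoidable.

This conclusion differs from that of Ref.~\cite{baz19}. The calculations there
contain no deep trimers, so they do not follow the flow through successive
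cycles. An oscillating error that only halves when the cutoff grows by a
factor of 22.7 would be hard to tell from a divergence over such a range. Wu
\textit{et al.}~\cite{wu26} reach higher cutoffs by projecting out the deep
trimers. That changes the short-distance four-body problem, and our derivation
does not cover it. We have not reanalysed either calculation. Since $1.21$ is
close to one, including the four-body force along with the effective range
remains sensible in practice.

\section{\label{sec:concl}Conclusions}

We have found the short-distance solutions of the zero-range four-boson
problem on the Efimov limit cycle, keeping all channels and all trimers. Their
exponents are those of the scale-invariant problem with perfectly absorbing
three-body collisions. Under conditions (i) and (ii), the leading exponent
determines both the rate at which a four-body parameter is forgotten and the
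branching ratios into deep trimers. It can therefore be extracted from
leading-order observables, and in principle from experiment.

With Deltuva's branching ratio as input, the effect of a four-body force on a
state of momentum $\kappa$ scales as $(\kappa R_0)^{1.21}$. This turns the
insensitivity seen in the truncated flow of Ref.~\cite{jb13} into a
quantitative law, and it replaces the integer order used in current effective
field theories by a fractional one. Two direct tests are possible. A numerical
solution of the absorbing eigenvalue problem should give
$\re z_1\simeq0.605$. An NLO calculation that keeps the deep trimers and omits
the four-body force should converge: for cutoffs spaced by factors of
$\lambda$, successive differences should shrink by a factor of about $0.52$.

\end{document}
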